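\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\ns}{\nabla_\Gamma}
\newcommand{\tg}{\mathsf t}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
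\DeclareMathOperator{\Div}{div}

\title{\bfseries A linear, structure-preserving and convergent parametric finite
element method for surface diffusion on curved substrates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a parametric finite element method for anisotropic surface
diffusion of a film whose contact line moves on a curved substrate in three
dimensions. Only the film surface is meshed. A time step consists of linear
solves, an explicit map of the vertices, and one scalar cubic equation. For
every step size, and without any assumption on mesh quality, the method is
defined for all time, keeps the contact-line vertices on the substrate,
conserves the volume exactly, and decreases the energy. With a suitable mesh
viscosity and $\tau\le c_0h^2$, it also converges to smooth solutions, with the
optimal order $h$ for the normal in $L^\infty(L^2)$ and for the chemical
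potential in $L^2(H^1)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A heated solid film can retract from its substrate and gather into islands
without melting \cite{Thompson}. In the sharp-interface description of this
process \cite{JZB}, the film surface $\Gamma(t)$ moves by surface diffusion, and
its boundary slides on a fixed surface $S$. Up to a constant, the energy is
\begin{equation}\label{eq:energy}
 W=\int_{\Gamma}\gamma(n)+\int_{\Gamma_{\rm in}}\sigma ,
\end{equation}
where $\Gamma_{\rm in}\subset S$ is the wetted region and
$\sigma=\gamma_{\rm in}-\gamma_{\rm out}$ is the difference between the energy
densities of the wetted and the dry substrate. The flow keeps
$\partial\Gamma(t)$ on $S$, conserves the volume of the film, and decreases $W$.
We seek a discretization with all three properties whose equations can always be
solved.

For closed surfaces, the method of Barrett, Garcke, and N\"urnberg (BGN)
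\cite{BGN07,BGN08} is linear and energy stable. Bao and Zhao \cite{BaoZhao21}
added exact volume conservation by means of a nonlinear scheme. General
anisotropies are studied in \cite{BaoLi,JSZ}. For three-dimensional films on a
flat substrate there is an energy-stable method \cite{BaoZhao23}. Wang
\cite{Wang} has recently given high-order schemes for this case: a nonlinear one
that conserves the volume, and a linearized one that in general does not. On a
curved substrate a tangential step takes the contact line off $S$, and
projecting it back spoils the usual energy and volume identities \cite{BGNZ}.
For curves, Bao, Li, and Zhao \cite{BLZ} overcame this with a nonlinear scheme
based on the arclength of the substrate.

The closest work is that of Garcke, N\"urnberg, and Tang \cite{GNT}, who treat
curved substrates in $\R^3$ by moving a mesh of the substrate along with the
film. Their linear schemes are uniquely solvable and energy stable under
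nondegeneracy conditions on the current mesh, but the vertices leave $S$
\cite[Theorems~3.3--3.6 and~5.3]{GNT}. Every solution of their nonlinear scheme
is attached and energy stable \cite[Theorem~4.3]{GNT}, but its existence is not
proved. Neither kind of scheme conserves the volume, and no error estimate is
given. Error estimates for related flows are known for graphs \cite{DDE} and for
closed surfaces; see \cite{KLL} for surface diffusion and \cite{Li} for the BGN
method of degree at least six for mean curvature flow.

Our starting point is that the substrate need not be meshed. The wetting energy
and the volume are fluxes of fixed vector fields, so their increments can be
computed from the film surface alone. We take a linear BGN step, return the
contact line to $S$, and restore the volume. Both corrections are at most
quadratic in the displacement, however large it is, provided that the
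displacement is measured by the graph Laplacian of the mesh. A stabilization
term of order $\tau$ therefore pays for them. To obtain convergence we add a
viscosity of order $h^2$ whose weights grow with the distortion of the
triangles. A relative energy and the mesh distortion then satisfy a joint
Gronwall inequality.

We prove the following results.
\begin{enumerate}[label={\rm(\arabic*)},leftmargin=2.4em,itemsep=2pt,topsep=3pt]
\item For every $\tau>0$ the scheme has a unique sequence of iterates, with exact
nodal attachment, exact volume conservation and energy decay
(Theorem~\ref{thm:main}). The initial mesh only has to be attached and to have
one interior vertex with a nonzero vertex normal. No assumption is made at later
time levels.
\item This holds for every positive $C^2$ film density, convex or not, and for
anisotropic and heterogeneous substrate densities. The threshold for the
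stabilization parameter depends only on $S$, $\gamma$ and $\sigma$.
\item For strongly convex $\gamma$ and partial wetting, the scheme with mesh
viscosity converges on every interval on which the flow is smooth. The error is
$O(h)$ if $\tau\le c_0h^2$ (Theorem~\ref{thm:conv}). The required regularity of
the computed meshes is part of the conclusion.
\end{enumerate}

Several tools come from earlier work. Replacing wall facets by boundary
integrals is a device of Brakke's Surface Evolver \cite{Brakke}. A tangential
step followed by a projection is familiar from harmonic maps \cite{Alouges}, and
stabilization of an explicit anisotropy is used in \cite{DDE}. The volume
correction rests on an inequality of Wente \cite{Wente}. The error analysis
adapts the gradient flow calibrations of \cite{FHLS}, which were developed for
surface diffusion in \cite{KL}, for contact angles in \cite{HM}, and for
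anisotropies in \cite{LSU}. Our viscosity is a weighted form of the deformation
rate of \cite{HuLi}; metrics that prevent mesh degeneration appear in
\cite{HLR}.

Section~\ref{sec:model} describes the model and the flux formulas, and
Section~\ref{sec:scheme} defines the scheme. Sections~\ref{sec:structure}
and~\ref{sec:conv} contain the two theorems. Section~\ref{sec:concl} lists what
remains open.

\section{The continuous model and its flux formulation}
\label{sec:model}

\subsection{Governing equations}

The substrate $S\subset\R^3$ is a connected, properly embedded surface without
boundary, compact or not. A bounded patch is regarded as part of such a surface.
Let $d$ be the signed distance to $S$, positive on the side of the film, let
$\nu=\nabla d$ on $S$, and put $U_r=\{|d|<r\}$. We write $C_b^k$ for the $C^k$
functions whose derivatives of order at most $k$ are bounded. We assume that for
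some $\rho>0$ each $x\in U_{2\rho}$ has a unique nearest point $\pi(x)\in S$,
and that
\[
 d\in C_b^4(U_{2\rho}),\qquad \sigma\circ\pi\in C_b^2(U_{2\rho}).
\]
Since $S$ is fixed, substrate densities that depend on its normal are simply
functions on $S$, so they are included. The film density $\gamma$ is positively
one-homogeneous, and positive and $C^2$ on $\R^3\setminus\{0\}$. The mobility
$\beta=\beta(n)$ is positive and continuous.

Let $n$ be the unit normal of $\Gamma(t)$ pointing out of the film. Orient the
unit tangent $\tg$ of $\partial\Gamma(t)$ so that $\tg\times n$ is the outward
conormal. The velocity $v$ and the chemical potential $\varkappa$ satisfy
\begin{subequations}\label{eq:model}
\begin{gather}
 v\cdot n=\ns\cdot(\beta\ns\varkappa),\qquad \varkappa=\ns\cdot\gamma'(n)
 \qquad\text{on }\Gamma(t),\\
 \gamma'(n)\cdot\nu=-\sigma,\qquad (\tg\times n)\cdot\ns\varkappa=0
 \qquad\text{on }\partial\Gamma(t)\subset S. \label{eq:bc}
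\end{gather}
\end{subequations}
This is the model of \cite[Section~5]{GNT}. For $\gamma(p)=\gamma_0|p|$, the
first condition in \eqref{eq:bc} is Young's law.

\subsection{Wetting energy and volume as fluxes}

On $U_{2\rho}$ define
\[
 F_W=(\sigma\circ\pi)\det(I-d\,D^2d)\,\nabla d,\qquad
 F_V=\Bigl(\int_0^d\det(I-s\,D^2d)\dd s\Bigr)\nabla d .
\]
Let $k_1,k_2$ be the tangential eigenvalues of $D^2d$ at $\pi(x)$, and put
$j(s)=(1+sk_1)(1+sk_2)$. Then $\det(I-sD^2d)=j(d-s)/j(d)$ at $x$, and
$\Div(f\nabla d)=j^{-1}\partial_d(jf)$ in normal coordinates. Hence
\begin{equation}\label{eq:div}
 \Div F_W=0,\quad \Div F_V=1\quad\text{in }U_\rho,\qquad
 F_W=\sigma\nu,\quad F_V=0\quad\text{on }S.
\end{equation}
Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-\rho,\rho]$ and has support
in $(-2\rho,2\rho)$. From now on $F_W$ and $F_V$ are multiplied by $\chi(d)$, so
they belong to $C_b^2(\R^3)$. We also put $\phi=\chi(d)d\in C_b^4(\R^3)$.

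Let $\Gamma$ be an oriented piecewise smooth surface whose boundary need not lie
on $S$. A \emph{base} of $\Gamma$ is a Lipschitz $2$-chain $\Sigma$ with
$\partial\Sigma=\partial\Gamma$. Set
\begin{equation}\label{eq:WV}
 W=\int_\Gamma\gamma(n)+\int_\Sigma F_W\cdot n,\qquad
 V=\frac13\int_{\Gamma-\Sigma}x\cdot n+\int_\Sigma F_V\cdot n .
\end{equation}

\begin{lemma}[Geometric meaning of $W$ and $V$]\label{lem:meaning}
Let $\Sigma\subset U_\rho$. Let $\Gamma_{\rm in}=\pi_\#\Sigma$ be the region of
$S$ bounded by $\pi(\partial\Gamma)$, counted with multiplicity. Let
$\mathcal C$ be the strip of normal segments from $\pi(\partial\Gamma)$ to
$\partial\Gamma$. Then $W$ is the energy \eqref{eq:energy}, and $V$ is the signed
volume enclosed by $\Gamma-\mathcal C-\Gamma_{\rm in}$.
\end{lemma}

\begin{proof}
The homotopy along the normals shows that $\Sigma-\mathcal C-\Gamma_{\rm in}$ is
a boundary in $U_\rho$. The fields $F_W$ and $F_V-x/3$ are divergence free
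there, so $\Sigma$ may be replaced by $\mathcal C+\Gamma_{\rm in}$ in
\eqref{eq:WV}. Both $F_W$ and $F_V$ are tangent to $\mathcal C$, and their values
on $S$ are given by \eqref{eq:div}.
\end{proof}

\section{A linear scheme on the film surface}
\label{sec:scheme}

\subsection{Finite element preliminaries}

Let $\cM_h$ be an abstract compact, connected, oriented triangulated surface with
nonempty boundary, made of unit equilateral triangles $K$. Let $\mathbb S_h$ be
the space of continuous piecewise affine functions on $\cM_h$, let
$\mathring{\mathbb S}_h$ be the subspace vanishing on $\partial\cM_h$, and let
$I_h$ be the nodal interpolant. For $K$ with positively ordered vertices
$q_0,q_1,q_2$ put
\[
 |u|_K^2=\sum_i|u(q_i)|^2,\qquad [u]_K^2=\sum_{i<j}|u(q_i)-u(q_j)|^2,\qquad
 |u|_1^2=\sum_K[u]_K^2 .
\]
A mesh is a map $X\in\mathbb S_h^3$, with surface $\Gamma_h=\Gamma_h(X)$. It is
\emph{attached} if $X(q)\in S$ at all boundary vertices $q$. We identify
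functions on $\cM_h$ with functions on $\Gamma_h$, and set
\[
 h_K=[X]_K,\qquad E=\sum_Kh_K^2,\qquad
 \|u\|_X^2=|u|_1^2+\sum_Kh_K^2|u|_K^2 .
\]
The inner product of $\|\cdot\|_X$ is $(\cdot,\cdot)_X$. On shape-regular meshes,
$E$ is comparable to the area and $\|\cdot\|_X$ to the $H^1(\Gamma_h)$-norm.

Let $A_K(X)=\frac12(X(q_1)-X(q_0))\times(X(q_2)-X(q_0))$, and write
$|K|=|A_K(X)|$ for the area of $X(K)$. Note that $|K|\le h_K^2/4$. The film
energy is $W_\gamma(X)=\sum_K\gamma(A_K(X))$. With $L=\max|\gamma'|$ we have
\begin{equation}\label{eq:lip}
 |W_\gamma(X+u)-W_\gamma(X)|\le L\sum_K(h_K+[u]_K)[u]_K
 \qquad\text{for all }u\in\mathbb S_h^3.
\end{equation}

Triangles with $|K|=0$ are allowed and are omitted from integrals over
$\Gamma_h$. Let $S_h(X)\subset\mathbb S_h$ consist of the functions that are, on
each $K$, affine functions of $X$. If no triangle is degenerate, then
$S_h(X)=\mathbb S_h$. For attached $X$ the velocity space is
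\[
 \cV(X)=\{w\in S_h(X)^3:\ w(q)\cdot\nu(X(q))=0
 \text{ at all boundary vertices }q\}.
\]

The initial mesh is given a base $\Sigma^0$, normally its wetted region together
with the strip $\mathcal C$. When $X$ is moved to $X+y$, we add to the base the
strip swept out by $\partial\Gamma_h(X+sy)$, $0\le s\le1$. Then \eqref{eq:WV}
defines $W(X)$ and $V(X)$. For a vector field $\Psi$ let
\[
 b_\Psi(X;w)=\oint_{\partial\cM_h}(\Psi(X)\times w)\cdot\dd X .
\]
The flux of $\Psi$ through the swept strip is $\int_0^1b_\Psi(X+sy;y)\dd s$, and
Stokes' theorem gives
\begin{equation}\label{eq:transport}
 \frac{\dd}{\dd s}\int_{\Gamma_h(X+sy)}\Psi\cdot n
 =\int_{\Gamma_h(X+sy)}(\Div\Psi)\,y\cdot n+b_\Psi(X+sy;y).
\end{equation}
The first variations are therefore
\begin{gather*}
 W_\gamma'(X)w=\int_{\Gamma_h}\gamma'(n)\cdot\bigl((\ns\cdot w)n-(\ns w)^Tn\bigr),\\
 W'(X)w=W_\gamma'(X)w+b_{F_W}(X;w),\qquad
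 V'(X)w=\int_{\Gamma_h}w\cdot n+b_{F_V}(X;w),
\end{gather*}
and the increments are
\begin{equation}\label{eq:incr}
\begin{aligned}
 W(X+y)-W(X)&=W_\gamma(X+y)-W_\gamma(X)+\int_0^1b_{F_W}(X+sy;y)\dd s,\\
 V(X+y)-V(X)&=\int_0^1V'(X+sy)y\dd s .
\end{aligned}
\end{equation}
Thus the base never has to be stored. All integrals are taken to be exact.

\begin{lemma}[Area inequality]\label{lem:area}
There is a constant $\Lambda$, depending only on $\gamma$, such that
\[
 W_\gamma(X+u)\le W_\gamma(X)+W_\gamma'(X)u+\Lambda\int_{\Gamma_h}|\ns u|^2
 \qquad\text{for all }u\in S_h(X)^3 .
\]
For $\gamma(p)=\gamma_0|p|$ one may take $\Lambda=\gamma_0$.
\end{lemma}

\begin{proof}
Degenerate triangles remain degenerate under $u\in S_h(X)^3$. On any other
triangle choose orthonormal tangents with $t_1\times t_2=n$. Then
\[
 A_K(X+u)=|K|\,(t_1+\partial_1u)\times(t_2+\partial_2u)=|K|\,(n+p_1+p_2),
\]
where $p_1=(\ns\cdot u)n-(\ns u)^Tn$, $|p_1|^2\le2|\ns u|^2$ and
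$|p_2|\le\frac12|\ns u|^2$. Put $L_1=\max\{4L,\max_{|p|=1}|\gamma''(p)|\}$. Then
$\gamma(n+p_1)\le\gamma(n)+\gamma'(n)\cdot p_1+L_1|p_1|^2$, by Taylor's formula
if $|p_1|\le\frac12$ and by the Lipschitz bound otherwise. So $\Lambda=2L_1+L/2$
works. In the isotropic case use $|a\times b|\le\frac12(|a|^2+|b|^2)$, as in
\cite{BGN08}.
\end{proof}

\subsection{The scheme}
\label{subsec:scheme}

Let $X=X^m$ be attached, with surface $\Gamma_h=\Gamma_h^m$. Define
\begin{equation}\label{eq:lambda}
 \lambda=\max\{V'(X)z:\ z\in\mathring{\mathbb S}_h^3,\ |z|_1\le1\},\qquad
 \omega=\frac{1+E}{\lambda}.
\end{equation}
We have $\lambda>0$ if and only if $\sum_{K\ni q}A_K(X)\ne0$ at some interior
vertex $q$. The maximizer $z$ is then unique and $|z|_1=1$. It is found by
solving with the graph Laplacian of $\cM_h$, a matrix that does not change in
time. We write $\lambda^m$ and $\omega^m$ when the time level matters.

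Put $\langle\varphi,w\rangle=V'(X)I_h(\varphi w)$. This is the usual mass-lumped
integral of $\varphi\,w\cdot n$, with a correction on the contact line that
vanishes if $S$ is flat. For parameters $\alpha>0$ and $\delta\ge0$ let
\[
 \cA(v,w)=\tau\Lambda\int_{\Gamma_h}\ns v:\ns w+\tau\alpha\omega\,(v,w)_X
 +\delta^2\cD(v,w).
\]
Here $\cD$ is any symmetric positive semidefinite form, which may depend on $X$.
It plays no role before Section~\ref{sec:conv}. Finally, let $Pu$ be the point of
the closed ball $\{|p|\le\rho/4\}$ nearest to $u\in\R^3$, and set
\[
 R(x,u)=x+Pu-\psi(x,Pu),\qquad
 \psi(x,p)=\bigl(\phi(x+p)-\phi(x)-\nabla\phi(x)\cdot p\bigr)\nabla\phi(x+p).
\]
One time step reads as follows.
\begin{enumerate}[label={\rm(S\arabic*)},leftmargin=2.8em]
\item Find $(v,\varkappa_h)=(v^{m+1},\varkappa_h^{m+1})\in\cV(X)\times S_h(X)$
such that
\begin{subequations}\label{eq:scheme}
\begin{align}
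 \langle\varphi,v\rangle+\int_{\Gamma_h}\beta\,\ns\varkappa_h\cdot\ns\varphi&=0
 &&\forall\varphi\in S_h(X),\label{eq:flow}\\
 \langle\varkappa_h,w\rangle-\cA(v,w)&=W'(X)w
 &&\forall w\in\cV(X).\label{eq:curv}
\end{align}
\end{subequations}
\item Set $Y(q)=R(X(q),\tau v(q))$ at every vertex $q$.
\item Set $X^{m+1}=Y+sz$, where $s$ is the real root of least modulus of
$s\mapsto V(Y+sz)-V(X)$.
\end{enumerate}
Since $z$ vanishes on the boundary, the function in (S3) is a polynomial of
degree at most three. For $\gamma(p)=\gamma_0|p|$ and $\Lambda=\gamma_0$, the term
$W_\gamma'(X)w$ and the first term of $\cA$ add up to the BGN form
$\gamma_0\int_{\Gamma_h}\ns(X+\tau v):\ns w$. Step (S2) acts on interior vertices
too. This spreads the projection onto $S$ smoothly into the film, which is used
in Lemma~\ref{lem:attach}.

\subsection{Well-posedness}

\begin{proposition}[Solvability of the linear system]\label{prop:solve}
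If $X$ is attached and $\lambda>0$, then \eqref{eq:scheme} has a solution, and
$v$ and $\ns\varkappa_h$ are unique. If no triangle is degenerate, then
$\varkappa_h$ is unique as well.
\end{proposition}

\begin{proof}
Testing the homogeneous system with $(\varphi,w)=(\varkappa_h,v)$ gives
$\cA(v,v)+\int_{\Gamma_h}\beta|\ns\varkappa_h|^2=0$. As $E>0$ and $\cM_h$ is
connected, $\|\cdot\|_X$ is a norm. Hence $v=0$ and $\ns\varkappa_h=0$. The
system is symmetric and its right-hand side vanishes on this kernel, so it is
solvable. On a nondegenerate mesh an element of the kernel has constant
$\varkappa_h$, and $w=z$ gives $\lambda\varkappa_h=0$.
\end{proof}

\section{Attachment, volume conservation and energy stability}
\label{sec:structure}

In this section, constants depend only on $S$, $\sigma$ and $\gamma$. In
particular they are independent of $\cM_h$, $X$ and $\tau$.

\subsection{The cost of attachment}

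\begin{lemma}\label{lem:attach}
Let $X$ be a mesh, $u\in S_h(X)^3$, and $Y(q)=R(X(q),u(q))$. There is a constant
$C_1\ge1$ such that
\begin{gather}
 |Y-X|_1\le C_1\|u\|_X,\qquad |W'(X)u|\le C_1\sqrt E\,\|u\|_X,\label{eq:A1}\\
 W(Y)\le W(X)+W'(X)u+\Lambda\int_{\Gamma_h}|\ns u|^2+C_1\|u\|_X^2,\label{eq:A2}\\
 |V(Y)-V(X)-V'(X)u|\le C_1\|u\|_X^2 .\label{eq:A3}
\end{gather}
If $X$ is attached and $u\in\cV(X)$, then $Y$ is attached and $|Y-X|\le\rho/2$ on
$\partial\cM_h$.
\end{lemma}

\begin{proof}
If $x\in S$ and $u\cdot\nu(x)=0$, then $R(x,u)=\pi(x+Pu)$. This gives the last
claim.

\emph{Nodal estimates.} Put $y=Y-X$, $r=y-u$ and
$\varepsilon_K=[u]_K+h_K|u|_K$, so that $\sum_K\varepsilon_K^2\le2\|u\|_X^2$. On
the convex set $\R^3\times\{|p|\le\rho/4\}$, Taylor's formula gives
$|\psi|+|\partial_x\psi|\le C|p|^2$ and $|\partial_p\psi|\le C|p|$. The map $P$ is
$1$-Lipschitz, so the nodal field $\psi_h=I_h\psi(X,Pu)$ satisfies
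\[
 |\psi_h|_K\le C\min\{1,|u|_K\}^2,\qquad
 [\psi_h]_K\le C\min\{1,|u|_K\}\,\varepsilon_K .
\]
The map $u\mapsto Pu-u$ is also $1$-Lipschitz. It vanishes for $|u|\le\rho/4$ and
is bounded by $|u|^2/\rho$. Since $y=I_hPu-\psi_h$, we obtain
\begin{equation}\label{eq:nodal}
 |y|_K\le C\min\{1,|u|_K\},\quad [y]_K+[r]_K\le C\varepsilon_K,\quad
 |r|_K\le C|u|_K^2,\quad [r]_K\le C|u|_K\varepsilon_K .
\end{equation}
In particular $h_K^2|r|_K+h_K[r]_K\le C\varepsilon_K^2$.

\emph{Boundary terms.} Let $f:\cM_h\to\R^3$ be continuous and piecewise $C^1$,
and let $w\in\mathbb S_h^3$. By Stokes' theorem on $\cM_h$,
\[
 \Bigl|\oint_{\partial\cM_h}f\cdot\dd w\Bigr|\le C\sum_K\sup_K|Df|\,[w]_K ,
\]
where $D$ is the derivative on the reference triangle. For $\Psi\in\{F_W,F_V\}$
this gives
\begin{equation}\label{eq:b1}
 |b_\Psi(X;w)|\le C\sum_K\bigl(h_K^2|w|_K+h_K[w]_K\bigr).
\end{equation}
For $0\le s\le1$ write
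$b_\Psi(X+sy;y)-b_\Psi(X;y)=\oint f_1\cdot\dd X+s\oint f_2\cdot\dd y$, where
$f_1=(\Psi(X+sy)-\Psi(X))\times y$ and $f_2=\Psi(X+sy)\times y$. On $K$ we have
\[
 |Df_1|\le C\bigl(h_K|y|_K^2+|y|_K[y]_K\bigr),\qquad
 |Df_2|\le C\bigl((h_K+[y]_K)|y|_K+[y]_K\bigr).
\]
By \eqref{eq:nodal}, $h_K|Df_1|+[y]_K|Df_2|\le C\varepsilon_K^2$. Together with
\eqref{eq:b1} for $w=r$, this yields
\begin{equation}\label{eq:b2}
 |b_\Psi(X+sy;y)-b_\Psi(X;u)|\le C\|u\|_X^2 .
\end{equation}

\emph{Conclusion.} The bounds \eqref{eq:A1} follow from \eqref{eq:nodal},
\eqref{eq:b1} and $|W_\gamma'(X)u|\le L\sum_Kh_K[u]_K$. By \eqref{eq:lip} at the
mesh $X+u$,
\[
 W_\gamma(Y)-W_\gamma(X+u)\le L\sum_K(h_K+[u]_K+[r]_K)[r]_K\le C\|u\|_X^2 .
\]
With Lemma~\ref{lem:area}, \eqref{eq:incr} and \eqref{eq:b2}, this proves
\eqref{eq:A2}. Finally, let a bar denote the mean over $K$. Then
\[
 |\bar y\cdot A_K(X+sy)-\bar u\cdot A_K(X)|
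 \le |y|_K(h_K+[y]_K)[y]_K+h_K^2|r|_K\le C\varepsilon_K^2 .
\]
Summing over $K$ and using \eqref{eq:incr} and \eqref{eq:b2} gives \eqref{eq:A3}.
\end{proof}

\subsection{The volume correction}

The next lemma is a form of Wente's inequality \cite{Wente}. We derive it from
the isoperimetric inequality $36\pi\,\mathrm{Vol}^2\le\mathrm{Area}^3$ for the
signed volume of a closed oriented polyhedral surface, which may intersect itself
\cite{FF}.

\begin{lemma}\label{lem:wente}
For all $X,Y\in\mathbb S_h^3$ and $z\in\mathring{\mathbb S}_h^3$,
\[
 |V'(Y)z-V'(X)z|\le|z|_1\,|Y-X|_1\,(|X|_1+|Y|_1).
\]
In particular, taking $Y=0$, we have $\lambda\le E$ and $\omega\ge1$.
\end{lemma}

\begin{proof}
Let $a,b\in\mathbb S_h$ and $c\in\mathring{\mathbb S}_h$ satisfy
$|a|_1=|b|_1=|c|_1=1$. Glue the mesh $(a,b,c)$ to the oppositely oriented mesh
$(a,b,-c)$. The result is a closed surface with area at most $3/2$ and signed
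volume $2\int_{\cM_h}c\dd a\wedge\dd b$. By the isoperimetric inequality and
homogeneity,
\[
 \Bigl|\int_{\cM_h}c\dd a\wedge\dd b\Bigr|\le\tfrac13|a|_1|b|_1|c|_1
\]
for all $a,b\in\mathbb S_h$ and $c\in\mathring{\mathbb S}_h$. Now
$V'(Y)z-V'(X)z$ is the sum, over the three cyclic permutations $(i,j,k)$, of
$\int_{\cM_h}z_i\bigl(\dd(Y_j-X_j)\wedge\dd Y_k+\dd X_j\wedge\dd(Y_k-X_k)\bigr)$.
\end{proof}

\begin{lemma}\label{lem:root}
Let $\lambda>0$ and $z$ be as in \eqref{eq:lambda}, and put
$s_0=\lambda/(12\sqrt E)$. Suppose that $|Y-X|_1\le s_0$ and that
$\Delta=|V(Y)-V(X)|\le\lambda s_0/2$. Then $s\mapsto V(Y+sz)-V(X)$ has a unique
real root $s$ of least modulus, and
\[
 |s|\le\frac{2\Delta}{\lambda},\qquad V'(Y+sz)z\ge\frac\lambda2,\qquad
 W(Y+sz)\le W(Y)+\frac{4L\sqrt E}{\lambda}\,\Delta .
\]
\end{lemma}

\begin{proof}
For $|s|\le s_0$ we have $|Y+sz-X|_1\le2s_0\le\sqrt E$. Lemma~\ref{lem:wente}
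gives $|V'(Y+sz)z-\lambda|\le6s_0\sqrt E=\lambda/2$. So the polynomial has
derivative at least $\lambda/2$ on $[-s_0,s_0]$. It has exactly one root there,
and this root satisfies $|s|\le2\Delta/\lambda$. The correction does not move the
contact line, so by \eqref{eq:lip} it changes $W$ by at most
$L(|Y|_1+|s|)|s|\le2L\sqrt E\,|s|$.
\end{proof}

\subsection{Unconditional structure preservation}

\begin{theorem}[Solvability, attachment, volume conservation and energy stability]
\label{thm:main}
There is a constant $\alpha_*$, depending only on $S$, $\sigma$ and $\gamma$,
with the following property. Let $\alpha\ge\alpha_*$, $\tau>0$ and $\delta\ge0$,
and let $X^0$ be any attached mesh with $\lambda^0>0$. Then {\rm(S1)--(S3)} define
a unique infinite sequence $(X^m)_{m\ge0}$, and for every $m$:
\begin{enumerate}[label={\rm(\roman*)}]
\item $X^m$ is attached and $\lambda^m>0$;
\item $V(X^m)=V(X^0)$;
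\item the energy satisfies
\[
 W(X^{m+1})+\tau\int_{\Gamma_h^m}\beta\,|\ns\varkappa_h^{m+1}|^2
 +\frac{\alpha\omega^m}{2}\|\tau v^{m+1}\|_{X^m}^2\le W(X^m).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\alpha_*=\max\{12C_1^2,\,2C_1(1+2L)\}$, and assume (i) for $X=X^m$. By
Proposition~\ref{prop:solve}, step (S1) determines $u=\tau v$. By
Lemma~\ref{lem:attach}, $Y$ is attached. The choice $\varphi=1$ in
\eqref{eq:flow} gives $V'(X)u=0$. The choices $\varphi=\varkappa_h$ and $w=u$ give
\begin{equation}\label{eq:test}
 W'(X)u+\Lambda\int_{\Gamma_h}|\ns u|^2+\alpha\omega\|u\|_X^2
 +\tau\int_{\Gamma_h}\beta|\ns\varkappa_h|^2\le0 .
\end{equation}
With \eqref{eq:A1} we obtain a bound that does not involve $\tau$:
\[
 \|u\|_X\le\frac{C_1\sqrt E\,\lambda}{\alpha(1+E)} .
\]
Since $\alpha\ge12C_1^2$, the estimates \eqref{eq:A1} and \eqref{eq:A3} yield
\[
 |Y-X|_1\le\frac{C_1^2\lambda}{\alpha\sqrt E}\le s_0,\qquad
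 \Delta\le C_1\|u\|_X^2\le\frac{C_1^3E\lambda^2}{\alpha^2(1+E)^2}
 \le\frac{\lambda^2}{24\sqrt E}=\frac{\lambda s_0}2 .
\]
So Lemma~\ref{lem:root} applies. Step (S3) is well defined, $X^{m+1}$ is attached
and has the volume of $X^m$, and $\lambda^{m+1}\ge\lambda/2>0$. Moreover,
\begin{equation}\label{eq:s}
 |s|\le2C_1\lambda^{-1}\|u\|_X^2 .
\end{equation}
By Lemma~\ref{lem:root}, \eqref{eq:A2} and \eqref{eq:test},
\[
 W(X^{m+1})-W(X)+\tau\int_{\Gamma_h}\beta|\ns\varkappa_h|^2
 \le\Bigl(C_1+\frac{4LC_1\sqrt E}{\lambda}-\alpha\omega\Bigr)\|u\|_X^2 .
\]
As $1\le\omega$ and $2\sqrt E/\lambda\le\omega$, the bracket is at most
$-\alpha\omega/2$.
\end{proof}

\begin{remark}[The discrete energy and volume]\label{rem:meaning}
Let $\Sigma^0\subset U_\rho$. As long as the contact edges are shorter than
$\rho$, the swept strips lie in $U_\rho$, by the last claim of
Lemma~\ref{lem:attach}. Lemma~\ref{lem:meaning} then shows that $W$ and $V$ are
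the energy and the volume measured on the true substrate. For longer edges
Theorem~\ref{thm:main} remains valid, but $W$ and $V$ may depend on the history
of the contact line.
\end{remark}

\begin{remark}[Variants]
The value of $\alpha_*$ need not be known. One may start from any $\alpha_0>0$,
and double $\alpha$ and repeat the step whenever a conclusion of the theorem
fails. This happens at most $1+\max\{0,\log_2(\alpha_*/\alpha_0)\}$ times in the
whole computation. The proof of Theorem~\ref{thm:main} also applies if $\cV(X)$
is replaced in (S1) by any linear subspace. This covers the dual
minimal-deformation-rate motion of \cite{GLT,GNT}. Its subspace consists of the
$w\in\cV(X)$ with $\int_{\Gamma_h}\ns w:\ns\eta=0$ for all $\eta\in\cV(X)$ that
satisfy $\langle\cdot,\eta\rangle=0$.
\end{remark}

\section{Convergence}
\label{sec:conv}

\subsection{The mesh viscosity and the error estimate}

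In this section we assume the following.
\begin{enumerate}[label={\rm(H\arabic*)},leftmargin=3em]
\item The functions $d$ and $\sigma\circ\pi$ belong to $C_b^k(U_{2\rho})$ for all
$k$. The functions $\gamma$ and $\beta$ are smooth on the unit sphere, and
$\gamma''(p)$ is positive definite on $p^\perp$. The wetting is partial: for some
$\epsilon\in(0,1)$,
\[
 -(1-\epsilon)\gamma(\nu)\le\sigma\le(1-\epsilon)\gamma(-\nu)\qquad\text{on }S.
\]
\item The compact connected embedded surfaces $\Gamma(t)\subset\{d\ge0\}$,
$0\le t\le T$, solve \eqref{eq:model}. They are smooth in space and time up to
the boundary, and $\Gamma(t)\cap S=\partial\Gamma(t)$.
\item The initial meshes $\Gamma_h^0$ are shape-regular, quasi-uniform
interpolants of $\Gamma(0)$ of size $h\le1$, with boundary vertices on
$\partial\Gamma(0)$. There are uniformly bi-Lipschitz maps from $\Gamma(0)$ onto
$\Gamma_h^0$ that change positions and normals by $O(h)$.
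\end{enumerate}
For constant isotropic densities, the wetting condition is
$|\gamma_{\rm out}-\gamma_{\rm in}|<\gamma_0$.

Let $\mu_K=h$ if $K$ has an edge on the boundary, and $\mu_K=h^2$ otherwise. Then
$c\le\sum_K\mu_K\le C$. Define the distortion and the viscosity by
\begin{equation}\label{eq:visc}
\begin{gathered}
 \theta_K=\frac{h_K^2}{h^2}+\frac{h^2}{|K|}\ge1,\qquad
 \Phi(X)=\sum_K\mu_K\theta_K^8,\\
 \cD(v,w)=\sum_K\mu_K\theta_K^8\Bigl((\ns v:\ns w)|_K+\sum_{q\in K}v(q)\cdot w(q)\Bigr).
\end{gathered}
\end{equation}
Degenerate triangles, if any, are omitted from $\cD$, so Theorem~\ref{thm:main}
applies for every $\tau$.

\begin{theorem}[Error estimate]\label{thm:conv}
Assume {\rm(H1)--(H3)}, fix $\alpha\ge\alpha_*$, and let $\cD$ be given by
\eqref{eq:visc}. There are constants $h_0,c_0,C>0$ such that the following holds
whenever
\[
 h\le h_0,\qquad h\le\delta\le\sqrt h,\qquad \tau=T/N\le c_0h\delta .
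\]
No triangle degenerates, and $\Phi(X^m)\le C$ for $m\le N$. With $t_m=m\tau$, the
Hausdorff distance between $\Gamma_h^m$ and $\Gamma(t_m)$ tends to zero as
$h\to0$, uniformly in $m\le N$. Moreover,
\begin{equation}\label{eq:error}
 \max_{m\le N}\int_{\Gamma_h^m}\Bigl(\dist(x,\widetilde\Gamma(t_m))^2
 +|n-\tilde n(x,t_m)|^2\Bigr)
 +\tau\sum_{m<N}\|\varkappa_h^{m+1}-g(\cdot,t_m)\|_{H^1(\Gamma_h^m)}^2\le C\delta^2 .
\end{equation}
Here $\widetilde\Gamma(t)$ is a fixed smooth continuation of $\Gamma(t)$ across
$S$, $\tilde n$ is a smooth extension of its normal, and $g$ is a $C^6$ extension
of $\varkappa$. In particular, for $\delta=h$ and $\tau\le c_0h^2$ the error is
$O(h)$.
\end{theorem}

\subsection{A calibration adapted to the substrate}

Write $d_-=\max\{-d,0\}$.

\begin{lemma}\label{lem:calib}
There are $\widetilde\Gamma$ and $\tilde n$ as above, a field
$\xi\in C_b^7(\R^3\times[0,T])$, and smooth compactly supported fields $J$ and
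$Z_0$ with the following properties. Put
\[
 B=\curl J,\qquad g=\Div\xi,\qquad e(x,p,t)=\gamma(p)-\xi(x,t)\cdot p,
\]
and $\cL=\partial_t+B\cdot\partial_x-(DB^Tp)\cdot\partial_p$. Then, for $|p|=1$:
\begin{enumerate}[label={\rm(\roman*)}]
\item on $S$ we have $\xi\cdot\nu=-\sigma$, $J\times\nu=0$ and
$B\cdot\nu=Z_0\cdot\nu=0$, and on $\Gamma(t)$ we have $g=\varkappa$;
\item in a fixed neighbourhood of $\Gamma(t)$, $e$ is comparable to
$|p-\tilde n|^2+\dist(x,\widetilde\Gamma(t))^2+d_-^8$, and outside it $e\ge c>0$;
\item $|\partial_xe|+|\partial_pe|+|\beta(p)(I-p\otimes p)\nabla g-J\times p|
+|Z_0\cdot p-1|\le C\sqrt e$;
\item $|\cL e|\le Ce$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (H1) and \eqref{eq:bc}, $n\ne\pm\nu$ on $\partial\Gamma(t)$. Near the contact
line there are thus coordinates, smooth in $t$, in which $S=\{x_1=0\}$ and
$\Gamma(t)=\{x_2=0,\,x_1\ge0\}$. Suppose that smooth functions $f_1$ on $S$ and
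$f_2$ on $\Gamma(t)$, or on a continuation of it, agree on $\partial\Gamma(t)$.
Then they have a common smooth extension near $\Gamma(t)$. Indeed, continue $f_2$
smoothly, take $f_1(0,x_2,x_3)+f_2(x_1,0,x_3)-f_2(0,0,x_3)$ locally, and use a
partition of unity.

\emph{The fields $J$, $B$ and $Z_0$.} By the no-flux condition,
$\beta\,n\times\ns\varkappa$ is orthogonal to $\tg$ on $\partial\Gamma(t)$, so it
lies in the span of $n$ and $\nu$. Add a smooth multiple of $n$ on $\Gamma(t)$ to
make it parallel to $\nu$ on $\partial\Gamma(t)$. Extend the sum so that it is
normal to $S$ on $S$, and cut it off away from $\Gamma(t)$. This defines $J$. By
Stokes' theorem, $B\cdot\nu=0$ on $S$, and
\begin{equation}\label{eq:J}
 J\times n=\beta\ns\varkappa,\qquad B\cdot n=\ns\cdot(\beta\ns\varkappa)
 \qquad\text{on }\Gamma(t).
\end{equation}
Hence the flow of $B$ preserves $S$ and carries $\Gamma(0)$ onto $\Gamma(t)$.
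Transversality and the same extension give a field $Z_0$ that is tangent to $S$
and satisfies $Z_0\cdot n=1$ on $\Gamma(t)$.

\emph{The field $\xi$.} Continue $\Gamma(0)$ slightly into $\{d<0\}$. Transport
this surface and its signed distance function by the flow of $B$. This gives
$\widetilde\Gamma(t)=\{\zeta=0\}$ near $\Gamma(t)$, with
$\partial_t\zeta+B\cdot\nabla\zeta=0$. Let $\bar n=\nabla\zeta/|\nabla\zeta|$,
with the sign for which $\bar n=n$ on $\Gamma(t)$.

On the contact line $\gamma''(n)\nu\cdot\nu>0$. By the implicit function theorem,
the equation $\gamma'(\bar n+a\nu)\cdot\nu=-\sigma$ has a smooth solution $a$ on
$S$ near $\partial\Gamma(t)$, with $a=0$ on $\partial\Gamma(t)$. Extend $a$ so
that it vanishes on $\widetilde\Gamma(t)$, and let $\tilde n$ be the unit vector
in the direction of $\bar n+a\nabla\phi$.

By (H1) there is a smooth function $k:S\to[0,1]$ such that
\[
 \xi_\infty=(1-\epsilon)\chi(d)\,\bigl(k\gamma'(\nu)+(1-k)\gamma'(-\nu)\bigr)\circ\pi
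\]
satisfies $\xi_\infty\cdot\nu=-\sigma$ on $S$. Let $\chi_0$ be a smooth cutoff
with values in $[0,1]$ that equals $1$ near $\Gamma(t)$. Choose its support so
small that the objects above are defined there and $\zeta^2+d_-^8\le\frac12$. Set
\[
 \eta=\chi_0\,(1-\zeta^2-d_-^8),\qquad
 \xi=\eta\,\gamma'(\tilde n)+(1-\eta)\,\xi_\infty .
\]

\emph{Proof of (i) and (ii).} We have $e=\eta e_0+(1-\eta)e_1$, where
$e_0=\gamma(p)-\gamma'(\tilde n)\cdot p$ and $e_1=\gamma(p)-\xi_\infty\cdot p$.
By the strong convexity in (H1), $e_0$ is comparable to $|p-\tilde n|^2$, and
$e_1\ge\epsilon\gamma(p)$. This proves (ii). On $\Gamma(t)$ we have
$\xi=\gamma'(n)$. There $e$ attains its minimum $0$ at $p=n$, so $D\xi^Tn=0$.
Therefore $g=\ns\cdot\xi=\varkappa$. The rest of (i) holds by construction.

\emph{Proof of (iii).} The first two terms are bounded by $C\sqrt e$ because $e$
is nonnegative and $C_b^2$ for $\frac12\le|p|\le2$. The other two are norms of
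$C_b^4$ functions $f(x,p,t)$ that vanish for $x\in\Gamma(t)$ and $p=n$, by
\eqref{eq:J} and the choice of $Z_0$. By Taylor's formula and transversality,
$|f(x,\tilde n,t)|\le Cd_-^4$ on $\widetilde\Gamma(t)$. Hence
$|f|\le C(|p-\tilde n|+|\zeta|+d_-^4)$ near $\Gamma(t)$, and (ii) applies.

\emph{Proof of (iv).} By (ii) it suffices to work near $\Gamma(t)$, where
$\chi_0=1$. The flow of $\cL$ moves points with $B$ and maps normals of
$\widetilde\Gamma(t)$ to normals. So $\cL$ is tangent to the manifold
$\{(x,s\tilde n,t):x\in\widetilde\Gamma(t),\ s>0\}$. The smooth function $e_0$
vanishes to second order on this manifold, and therefore so does $\cL e_0$. This
gives $|\cL e_0|\le C(\zeta^2+|p-\tilde n|^2)$. As $B$ is tangent to $S$, we have
$|B\cdot\nabla d|\le C|d|$ near $S$, so $|\cL\eta|\le Cd_-^8$. Each term of
$\cL e=\eta\cL e_0+(1-\eta)\cL e_1+(e_0-e_1)\cL\eta$ is thus bounded by $Ce$.
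\end{proof}

\subsection{Consistency on distorted meshes}

For a nondegenerate mesh define the relative energy
\[
 \cE(X,t)=\int_{\Gamma_h}e(x,n,t)=W_\gamma(X)-\int_{\Gamma_h}\xi\cdot n ,
\]
and let $\cE'w$ be its variation with respect to $X$ in the direction $w$. Write
$\|\cdot\|$ and $\|\cdot\|_{H^1}$ for the norms of $L^2(\Gamma_h)$ and
$H^1(\Gamma_h)$, and put $\tn w^2=\cD(w,w)$. The definition of $\theta_K$ gives
\begin{equation}\label{eq:basic}
\begin{gathered}
 h^2\theta_K^{-1}\le|K|\le h_K^2\le h^2\theta_K,\qquad
 \theta_K\le\Phi^{1/8}h^{-1/4},\qquad |\Gamma_h|\le E\le\Phi,\\
 \frac{[w]_K}{h_K}\le|\ns w|_K\le C\frac{h_K}{|K|}[w]_K,\qquad
 \max\{\|w\|_X,\|w\|_{H^1}\}\le\tn w ,
\end{gathered}
\end{equation}
where $|\ns w|_K$ is the constant value of $|\ns w|$ on $K$. For a function $G$
on $\R^3$ we put $G_h=I_h(G\circ X)$.

\begin{lemma}\label{lem:cons}
Let $X$ be attached and nondegenerate, with $h\theta_K^{5/2}\le1$ for all $K$.
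Let $G\in C_b^2(\R^3)$, $w\in\cV(X)$ and $f\in\mathbb S_h$. Let $\bar f$ be the
mean of $f$ over $\Gamma_h^0$, and put
$\cR(f)=\int_{\Gamma_h}\beta\ns g_h\cdot\ns f+\langle f,B_h\rangle$. Then, with
constants independent of $h$, $X$ and $t$:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\|G-G_h\|_{H^1}\le C_Gh\sqrt\Phi$ and $\tn{G_h}\le C_G\sqrt\Phi$;
\item $|\cE'w|\le C\sqrt\cE\,\|w\|_{H^1}$, also for arbitrary $w\in\mathbb S_h^3$,
and $|\partial_t\cE+\cE'B_h|\le C(\cE+h^2\Phi)$;
\item $|W'(X)w-\cE'w-\langle g_h,w\rangle|\le Ch^2\tn w$;
\item $|\cR(f)|\le C(\sqrt\cE+h\sqrt\Phi)\|\ns f\|+Ch^{3/2}\sqrt\Phi\,\|f\|_{H^1}$;
\item $\|f-\bar f\|\le C\sqrt\Phi\,\|\ns f\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Subtract the affine Taylor polynomial of $G$ at a vertex of $K$. This gives
$|G-G_h|\le Ch_K^2$ and $|\ns(G-G_h)|\le Ch_K^3/|K|\le Ch\theta_K^{5/2}$ on $K$.
Both claims follow by summation.

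(b) For continuous, piecewise $C^1$ fields $w$,
\[
 \cE'w=\int_{\Gamma_h}\partial_xe\cdot w
 +\partial_pe\cdot\bigl((\ns\cdot w)n-(\ns w)^Tn\bigr).
\]
Lemma~\ref{lem:calib}(iii) gives the first bound for all such $w$. Since
$\Div B=0$, we have $(\ns\cdot B)n-(\ns B)^Tn=-DB^Tn$. Hence
$\partial_t\cE+\cE'B=\int_{\Gamma_h}\cL e$. Now use Lemma~\ref{lem:calib}(iv),
and the first bound with $w=B_h-B$ together with (a).

(c) We first show an edge estimate. Let $\ell$ be a contact edge, and let $k$ be
a $C^2$ field on $\ell$ that is normal to $S$ at both endpoints. Then
\begin{equation}\label{eq:edge}
 \Bigl|\int_\ell k\cdot\tg\Bigr|\le C|\ell|^3\|k\|_{C^2(\ell)} .
\end{equation}
Indeed, $k-(k\cdot\nabla\phi)\nabla\phi$ vanishes at the endpoints, so it is
$O(|\ell|^2\|k\|_{C^2})$. The remaining part contributes
$-\int_\ell\phi\,\partial_\tg(k\cdot\nabla\phi)$, after an integration by parts.
Here $\phi=O(|\ell|^2)$, because $\phi$ vanishes at the endpoints. For the same
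reason $F_V=O(|\ell|^2)$ on $\ell$.

For a scalar or vector nodal field put
$\varrho(w)=h^2\sum_K\mu_K\theta_K^2(|w|_K+|\ns w|_K)$. The weight
$h^2\mu_K\theta_K^2$ dominates $h_K^2|K|$. It also dominates $h_K^3$ if $K$ has a
boundary edge. By the Cauchy--Schwarz inequality, \eqref{eq:basic} and
$\mu_K\le h$,
\begin{equation}\label{eq:rho}
 \varrho(w)\le Ch^2\tn w,\qquad
 \varrho(w)\le C\Bigl(\sum_Kh^2\mu_K^2\theta_K^5\Bigr)^{1/2}\|w\|_{H^1}
 \le Ch^{3/2}\sqrt\Phi\,\|w\|_{H^1}.
\end{equation}
By \eqref{eq:transport},
\[
 W'(X)w-\cE'w=\int_{\Gamma_h}g\,w\cdot n+b_{\xi+F_W}(X;w).
\]
At boundary vertices both $\xi+F_W$ and $w$ are tangent to $S$, so their cross
product is normal to $S$. By \eqref{eq:edge}, the last term is $O(\varrho(w))$.
On $K$ we have $|gw-I_h(gw)|\le Ch_K^2(|w|_K+|\ns w|_K)$. With the bound for
$F_V$, this shows that
$\int_{\Gamma_h}g\,w\cdot n=\langle g_h,w\rangle+O(\varrho(w))$. Now use the first
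bound in \eqref{eq:rho}.

(d) In the same way, $\langle f,B_h\rangle=\int_{\Gamma_h}fB\cdot n+O(\varrho(f))$.
By Stokes' theorem and \eqref{eq:edge},
\[
 \int_{\Gamma_h}fB\cdot n+\int_{\Gamma_h}\ns f\cdot(J\times n)
 =\int_{\partial\Gamma_h}fJ\cdot\tg=O(\varrho(f)).
\]
Therefore
\[
 \cR(f)=\int_{\Gamma_h}\ns f\cdot\bigl(\beta\ns g-J\times n+\beta\ns(g_h-g)\bigr)
 +O(\varrho(f)).
\]
Apply Lemma~\ref{lem:calib}(iii), part (a), and the second bound in
\eqref{eq:rho}.

(e) By (H3), the Sobolev--Poincar\'e inequality
$\|f-\bar f\|_{L^4(\Gamma_h^0)}\le C\|\nabla_{\Gamma_h^0}f\|_{L^{4/3}(\Gamma_h^0)}$
holds uniformly in $h$. On $K$ we have
$|\nabla_{\Gamma_h^0}f|\le C[f]_K/h\le C\theta_K^{1/2}|\ns f|_K$. H\"older's
inequality gives
\[
 \|f-\bar f\|_{L^4(\Gamma_h^0)}
 \le C\Bigl(\sum_Kh^2\theta_K^4\Bigr)^{1/4}
 \Bigl(\sum_Kh^2\theta_K^{-1}|\ns f|_K^2\Bigr)^{1/2}\le C\Phi^{1/4}\|\ns f\| .
\]
It also gives
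$\|f-\bar f\|\le C(\sum_Kh^2\theta_K^2)^{1/4}\|f-\bar f\|_{L^4(\Gamma_h^0)}$.
\end{proof}

\subsection{Proof of the error estimate}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Put
\[
 Q^m=\cE(X^m,t_m)+\delta^2\Phi(X^m).
\]
By (H3) and Lemma~\ref{lem:calib}(ii), $Q^0\le C_0\delta^2$. Let $M$ be a
constant to be chosen. Assume that $m<N$, that $X=X^m$ is nondegenerate, and that
$Q=Q^m\le M\delta^2$.

Constants $C$, $c$, $c_1$ and $C_2$ are independent of $M$, whereas $C_M$ may
depend on it. We take $h_0$ and $c_0$ small in terms of $M$. By \eqref{eq:basic},
$\theta_K\le C_Mh^{-1/4}$, so Lemma~\ref{lem:cons} applies at $t=t_m$. Note also
that $\delta^2\le CQ$ and $\tau\le c_0\delta^2$.

\emph{Step 1: the weight $\omega$ is bounded.} The field
$Z=Z_0+\curl(\phi\,\nabla\phi\times Z_0)$ vanishes on $S$, because there the curl
equals $\nu\times(\nu\times Z_0)=-Z_0$. So $Z_h\in\mathring{\mathbb S}_h^3$. By
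Stokes' theorem and $\phi=O(h_K^2)$ on contact edges, the flux of the curl
through $\Gamma_h$ is $O(h^2\Phi)$. The same bound holds for the flux of $Z-Z_h$.
Hence, by Lemma~\ref{lem:calib}(iii),
\[
 V'(X)Z_h\ge\int_{\Gamma_h}Z_0\cdot n-Ch^2\Phi\ge|\Gamma_h|-C_M\delta .
\]
The Cauchy--Schwarz inequality gives
$|\Gamma_h|\ge\sum_Kh^2\theta_K^{-1}\ge c/\Phi\ge c/M$. Since
$\delta\le\sqrt{h_0}$, it follows that $V'(X)Z_h\ge1/C_M$. As $|Z_h|_1\le C_M$, we
obtain $\lambda\ge1/C_M$ and $\omega\le C_M$. In particular
Theorem~\ref{thm:main} applies, and for small $c_0$,
\begin{equation}\label{eq:AD}
 \delta^2\tn w^2\le\cA(w,w)\le2\delta^2\tn w^2 .
\end{equation}

\emph{Step 2: the error equation.} Put
\[
 f=\varkappa_h^{m+1}-g_h,\qquad \Xi=\Xi^m=\|\ns f\|^2+\delta^2\tn v^2 .
\]
By \eqref{eq:curv} and Lemma~\ref{lem:cons}(c),
\begin{equation}\label{eq:err}
 |\langle f,w\rangle-\cE'w-\cA(v,w)|\le Ch^2\tn w\qquad\text{for all }w\in\cV(X).
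\end{equation}
Take $w=Z_h$ and write
$\langle f,Z_h\rangle=\bar f\,V'(X)Z_h+\langle f-\bar f,Z_h\rangle$. The last term
is at most $C_M\|f-\bar f\|$ in modulus. Step~1 and Lemma~\ref{lem:cons}(b),(e)
then bound $\bar f$, and we get
\begin{equation}\label{eq:fH1}
 \|f\|_{H^1}\le C_M(\sqrt\Xi+\delta).
\end{equation}
In Lemma~\ref{lem:cons}(d), this norm carries the factor
$h^{3/2}\le h_0^{1/2}\delta$, and $h_0^{1/2}$ absorbs $C_M$. Therefore
\[
 |\cR(f)|\le C\sqrt Q\,\sqrt\Xi+CQ .
\]

\emph{Step 3: the dissipation.} Since $B$ is tangent to $S$, we may take
$w=v-B_h$ in \eqref{eq:err}. By \eqref{eq:flow} with $\varphi=f$,
$\langle f,v-B_h\rangle=-\int_{\Gamma_h}\beta|\ns f|^2-\cR(f)$. Thus
\[
 \cE'(v-B_h)+\int_{\Gamma_h}\beta|\ns f|^2+\cA(v,v)
 \le\cA(v,B_h)+|\cR(f)|+Ch^2\tn{v-B_h}.
\]
By \eqref{eq:AD} and $\tn{B_h}\le C\sqrt\Phi$, the right-hand side is at most
$C\sqrt Q\sqrt\Xi+CQ$. Lemma~\ref{lem:cons}(b) and Young's inequality give
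\begin{equation}\label{eq:diss}
 \partial_t\cE+\cE'v+c_1\Xi\le CQ
\end{equation}
with $c_1>0$.

\emph{Step 4: the size of the update.} We have $|\partial_t\cE|\le C_M$ and
$|\cE'v|\le C_M\sqrt\Xi$. So \eqref{eq:diss} implies $\Xi\le C_M$, and $u=\tau v$
satisfies
\begin{equation}\label{eq:usmall}
 \tn u\le C_M\tau/\delta\le C_Mc_0h .
\end{equation}
Write $U=X^{m+1}-X=u+\hat r$, where $\hat r=r+sz$ and $r$ is as in
\eqref{eq:nodal}. Put $a_K=|u|_K+|\ns u|_K$. Then
$\sum_K\mu_K\theta_K^8a_K^2\le2\tn u^2$, and in particular
$\theta_K^4a_K\le C\tn u/h$. By \eqref{eq:nodal}, \eqref{eq:s} and
\eqref{eq:basic},
\[
 |r|_K+|\ns r|_K\le C\theta_K^2a_K^2,\qquad |s|\le C_M\tn u^2,\qquad
 |\ns z|_K\le Ch^{-1}\theta_K^{3/2}[z]_K .
\]
Also $|z|_K\le C/h$, because $|z|_1=1$ and each vertex is joined to the boundary
by a path of at most $Ch^{-2}$ edges. Using $\theta_K\le C_Mh^{-1/4}$ and
$\sum_K[z]_K^2=1$, we conclude that
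\begin{equation}\label{eq:rhat}
 h^2\max_K|\ns\hat r|_K+h\|\hat r\|_{H^1}
 +h^{3/2}\sum_K\mu_K\theta_K^8|\ns\hat r|_K\le C_M\tn u^2 .
\end{equation}
By \eqref{eq:usmall} and \eqref{eq:rhat}, for small $c_0$ we have
$\max_K|\ns U|_K\le\frac14$ and $\|U\|_{H^1}\le2\tn u$.

\emph{Step 5: the Gronwall inequality.} On $K$, the update multiplies lengths by
factors between $1-|\ns U|_K$ and $1+|\ns U|_K$. Hence $X^{m+1}$ is
nondegenerate, and $\theta_K^8$ grows at most by the factor $1+C|\ns U|_K$. By
\eqref{eq:rhat} and $\tau\le c_0h^{3/2}$,
\begin{align*}
 \delta^2\bigl(\Phi(X^{m+1})-\Phi(X)\bigr)
 &\le C\tau\delta^2\sqrt\Phi\,\tn v+C_Mh^{-3/2}\tau^2\delta^2\tn v^2\\
 &\le C\tau\sqrt Q\sqrt\Xi+C_Mc_0\tau\,\Xi .
\end{align*}
The second derivatives of $e$ are bounded for $\frac12\le|p|\le2$. So Taylor's
formula gives
\[
 \cE(X^{m+1},t_{m+1})\le\cE+\tau(\partial_t\cE+\cE'v)+\cE'\hat r
 +C\bigl(\|U\|_{H^1}^2+\tau^2|\Gamma_h|\bigr).
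\]
By \eqref{eq:rhat} and $\tau\le c_0h\delta$,
\[
 |\cE'\hat r|\le C_M\delta h^{-1}\tau^2\tn v^2\le C_Mc_0\tau\,\Xi .
\]
Moreover $\|U\|_{H^1}^2\le4c_0\tau\,\Xi$ and $\tau^2|\Gamma_h|\le\tau Q$. Adding
these estimates and using \eqref{eq:diss}, we obtain for small $c_0$
\begin{equation}\label{eq:gronwall}
 Q^{m+1}+\tfrac12c_1\tau\,\Xi^m\le(1+C_2\tau)Q^m .
\end{equation}
As $C_2$ does not depend on $M$, we may choose $M=C_0\exp(C_2T)$ and then fix
$h_0$ and $c_0$. By induction, $Q^m\le C_0(1+C_2\tau)^m\delta^2\le M\delta^2$ for
all $m\le N$. Summing \eqref{eq:gronwall} gives $\tau\sum_{m<N}\Xi^m\le C\delta^2$.

\emph{Step 6: Hausdorff convergence.} Use (H3) to regard the $X^m$ as maps on
$\Gamma(0)$, and interpolate them linearly in time. By \eqref{eq:nodal} and
Step~4, $\|U\|_{L^2(\Gamma_h^0)}\le C\tau\tn v$. Together with Step~5, this shows
that the interpolants are bounded in $H^1(0,T;L^2)$. Since $\Phi\le M$, they are
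also bounded in $L^\infty(0,T;W^{1,16})$. The embedding $W^{1,16}\subset C^0$ is
compact, so the interpolants are precompact in $C^0(\Gamma(0)\times[0,T])$
\cite{Simon}.

Let $X_*$ be a limit along a sequence $h\to0$. Lemma~\ref{lem:calib}(ii) implies
$e\ge c\min\{1,\dist(x,\Gamma(t))\}^8$, and so
\[
 \int_{\Gamma_h^0}\min\{1,\dist(X^m,\Gamma(t_m))\}^4
 \le C\sqrt{\Phi\,\cE}\le C\delta\to0 .
\]
Hence $X_*(\cdot,t)$ maps $\Gamma(0)$ into $\Gamma(t)$. It maps
$\partial\Gamma(0)$ into $\Gamma(t)\cap S=\partial\Gamma(t)$, and $X_*(\cdot,0)$
is the identity. Composing with the inverse flow of $B$ gives a homotopy of maps
of the pair $(\Gamma(0),\partial\Gamma(0))$. So $X_*(\cdot,t)$ has degree one and
is onto. As this holds for every limit, the Hausdorff distances tend to zero
uniformly in $m$.

For small $h$, the surface $\Gamma_h^m$ therefore lies in the neighbourhood of
Lemma~\ref{lem:calib}(ii), and $\cE\le M\delta^2$ bounds the first term in
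\eqref{eq:error}. The second term is bounded by \eqref{eq:fH1}, Step~5 and
Lemma~\ref{lem:cons}(a).
\end{proof}

In the setting of Theorem~\ref{thm:conv} we have $h_K\le Ch^{7/8}$. The edge
condition of Remark~\ref{rem:meaning} then holds automatically for small $h$.

\section{Conclusions}
\label{sec:concl}

On a general curved substrate, a linearly implicit scheme on the film surface
alone can combine solvability, nodal attachment, volume conservation and energy
decay for every time step. With the viscosity \eqref{eq:visc}, the same scheme
converges with optimal order in the normal and the chemical potential.

The error estimate, unlike Theorem~\ref{thm:main}, needs the restriction
$\tau\le c_0h\delta$, and it does not cover the choice $\delta=0$. We have not
optimized $\alpha_*$, analysed quadrature errors in the contact-line integrals,
or carried out numerical experiments.

\begin{thebibliography}{99}
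\small

\bibitem{Alouges} F.~Alouges, \emph{A new algorithm for computing liquid crystal
stable configurations: the harmonic mapping case}, SIAM J. Numer. Anal., 34
(1997), pp.~1708--1726.

\bibitem{BGNZ} W.~Bao, H.~Garcke, R.~N\"urnberg, and Q.~Zhao, \emph{A
structure-preserving finite element approximation of surface diffusion for curve
networks and surface clusters}, Numer. Methods Partial Differential Equations, 39
(2023), pp.~759--794.

\bibitem{BaoLi} W.~Bao and Y.~Li, \emph{A unified structure-preserving parametric
finite element method for anisotropic surface diffusion}, arXiv:2401.00207.

\bibitem{BLZ} W.~Bao, Y.~Li, and Q.~Zhao, \emph{A structure-preserving parametric
finite element method for solid-state dewetting on curved substrates},
arXiv:2410.00438.

\bibitem{BaoZhao21} W.~Bao and Q.~Zhao, \emph{A structure-preserving parametric
finite element method for surface diffusion}, SIAM J. Numer. Anal., 59 (2021),
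pp.~2775--2799.

\bibitem{BaoZhao23} W.~Bao and Q.~Zhao, \emph{An energy-stable parametric finite
element method for simulating solid-state dewetting problems in three
dimensions}, J. Comput. Math., 41 (2023), pp.~771--796.

\bibitem{BGN07} J.~W. Barrett, H.~Garcke, and R.~N\"urnberg, \emph{A parametric
finite element method for fourth order geometric evolution equations}, J. Comput.
Phys., 222 (2007), pp.~441--467.

\bibitem{BGN08} J.~W. Barrett, H.~Garcke, and R.~N\"urnberg, \emph{On the
parametric finite element approximation of evolving hypersurfaces in $\R^3$},
J. Comput. Phys., 227 (2008), pp.~4281--4307.

\bibitem{Brakke} K.~A. Brakke, \emph{The Surface Evolver}, Experiment. Math., 1
(1992), pp.~141--165.

\bibitem{DDE} K.~Deckelnick, G.~Dziuk, and C.~M. Elliott, \emph{Fully discrete
finite element approximation for anisotropic surface diffusion of graphs}, SIAM
J. Numer. Anal., 43 (2005), pp.~1112--1138.

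\bibitem{FF} H.~Federer and W.~H. Fleming, \emph{Normal and integral currents},
Ann. of Math., 72 (1960), pp.~458--520.

\bibitem{FHLS} J.~Fischer, S.~Hensel, T.~Laux, and T.~Simon, \emph{The local
structure of the energy landscape in multiphase mean curvature flow: weak-strong
uniqueness and stability of evolutions}, arXiv:2003.05478.

\bibitem{GLT} G.~Gao, B.~Li, and R.~Tang, \emph{Dual formulations of geometric
curvature flows and their discretizations}, arXiv:2604.18288.

\bibitem{GNT} H.~Garcke, R.~N\"urnberg, and R.~Tang, \emph{An energy-stable
parametric finite element framework for surface diffusion with moving contact
lines on curved substrates}, arXiv:2610.32270.

\bibitem{HM} S.~Hensel and M.~Moser, \emph{Convergence rates for the Allen--Cahn
equation with boundary contact energy: the non-perturbative regime},
arXiv:2112.11173.

\bibitem{HLR} R.~Herzog and E.~Loayza-Romero, \emph{A manifold of planar
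triangular meshes with complete Riemannian metric}, Math. Comp., 92 (2023),
pp.~1--50.

\bibitem{HuLi} J.~Hu and B.~Li, \emph{Evolving finite element methods with an
artificial tangential velocity for mean curvature flow and Willmore flow}, Numer.
Math., 152 (2022), pp.~127--181.

\bibitem{JSZ} W.~Jiang, C.~Su, and G.~Zhang, \emph{A minimizing-movement
framework for parametric finite element approximation of anisotropic curve
shortening flows}, arXiv:2610.36753.

\bibitem{JZB} W.~Jiang, Q.~Zhao, and W.~Bao, \emph{Sharp-interface model for
simulating solid-state dewetting in three dimensions}, SIAM J. Appl. Math., 80
(2020), pp.~1654--1677.

\bibitem{KLL} B.~Kov\'acs, B.~Li, and C.~Lubich, \emph{A convergent evolving
finite element algorithm for Willmore flow of closed surfaces}, Numer. Math., 149
(2021), pp.~595--643.

\bibitem{KL} M.~Kroemer and T.~Laux, \emph{A uniqueness and stability principle
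for surface diffusion}, arXiv:2212.12487.

\bibitem{LSU} T.~Laux, K.~Stinson, and C.~Ullrich, \emph{Diffuse-interface
approximation and weak-strong uniqueness of anisotropic mean curvature flow},
arXiv:2212.11939.

\bibitem{Li} Y.~Li, \emph{Convergence of isoparametric BGN methods for mean
curvature flow of closed surfaces with high-order finite elements},
arXiv:2610.08972.

\bibitem{Simon} J.~Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann.
Mat. Pura Appl., 146 (1987), pp.~65--96.

\bibitem{Thompson} C.~V. Thompson, \emph{Solid-state dewetting of thin films},
Annu. Rev. Mater. Res., 42 (2012), pp.~399--434.

\bibitem{Wang} D.~Wang, \emph{Arbitrarily high-order structure-preserving
parametric finite element methods for solid-state dewetting in three dimensions},
arXiv:2612.12545.

\bibitem{Wente} H.~C. Wente, \emph{An existence theorem for surfaces of constant
mean curvature}, J. Math. Anal. Appl., 26 (1969), pp.~318--344.

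\end{thebibliography}

\end{document}
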